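\documentclass[a4paper]{amsart}
\usepackage[textwidth=15cm,top=3cm,bottom=3cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{maint}{Main Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
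\newcommand{\Lie}{\widehat{\mathbb{L}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\lra}{\longrightarrow}

\title[Rational and pro-algebraic homotopy of complex surfaces]
{On the rational and pro-algebraic homotopy types of compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the full rational homotopy type of a compact non-Kähler surface is determined by its Betti numbers, and we give a finite model for it. We also describe the de Rham algebra with coefficients in all semisimple local systems. It follows that Massey products of length greater than three vanish in every degree, that the pro-unipotent radical of the pro-algebraic completion of the fundamental group has quadratic and cubic relations, and that representation varieties have at worst cubic singularities at reductive representations.
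\end{abstract}

\maketitle

\section{Introduction}

Compact Kähler manifolds are formal \cite{DGMS}, and they remain so when forms take values in semisimple local systems \cite{Si}. As a result, the pro-unipotent radical of the pro-algebraic completion of a Kähler group is quadratically presented \cite{Ha,Pr}, and its representation varieties are locally quadratic cones at reductive representations \cite{GM,Si}.

All of this can fail on a compact non-Kähler surface. Cirici \cite{Ci} proved that, in degree one and with constant real coefficients, the failure stops at order three. Massey products from $H^1$ to $H^2$ of greater length vanish, and the real Malcev Lie algebra has a presentation by quadratic and cubic relations that depends only on the first Betti number $b^1$. Whether such results hold over $\QQ$ is left open there. We show that they do, and we remove the restrictions on the degree and on the coefficients.

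Surfaces are connected, and local systems are complex and of finite rank. The \emph{rational homotopy type} of a space is the quasi-isomorphism type of Sullivan's algebra $\Aa_{\PL}$. A Massey product \emph{vanishes} if it contains zero whenever it is defined. We write $P_k$ for the circle bundle of Euler number one over a Riemann surface of genus $k$, and $\Lie$ for the free pro-nilpotent Lie algebra.

\begin{maint}
Let $S$ be a compact non-Kähler complex surface, with Betti numbers $b^1=2k+1$ and $b^2=4k+n$.
\begin{enumerate}
\item The surface $S$ has the rational homotopy type of
\[(P_k\times S^1)\,\#\,n\,\overline{\CC P}{}^2.\]
It is formal if and only if $k=0$.

\item Massey products of length $r>3$ vanish on $S$ in all degrees, over any field of characteristic zero. They also vanish for classes $a_i\in H^*(S;\Hom(L_i,L_{i-1}))$ of any degrees if $L_0,\dots,L_r$ are irreducible local systems, and for classes of degree one if the $L_i$ are semisimple.

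\item The rational Malcev Lie algebra of $\pi_1(S)$ is
\begin{equation}\label{pres}
\Lie(V^*\oplus\langle Z\rangle)\big/\big([Z,V^*],\,[\mu,V^*]\big),
\end{equation}
where $V^*$ has a basis $\{X_i,Y_i\}_{i=1}^k$ and $\mu=\sum_j[X_j,Y_j]$.

\item Let $\uu$ be the Lie algebra of the pro-unipotent radical of the complex pro-algebraic completion of $\pi_1(S)$. If $S$ has Kodaira dimension $\kappa\geq0$, or its minimal model is an Inoue surface of type $S^\pm$, then $\uu$ has the presentation \eqref{pres} for a non-zero complex symplectic vector space $(V,\mu)$, possibly of infinite dimension. Otherwise $\uu$ is abelian of dimension at most four.

\item Let $\HH$ be a complex linear algebraic group, and let $\rho:\pi_1(S)\to\HH$ be a representation whose image has reductive Zariski closure. The analytic germ of $\Hom(\pi_1(S),\HH)$ at $\rho$ is isomorphic to the germ at the origin of a cone defined by homogeneous quadratic and cubic equations.
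\end{enumerate}
\end{maint}

The Main Theorem of \cite{Ci} is recovered from the degree one case of the first assertion of (2), and from (3) tensored with $\RR$. Every pair $k,n\geq0$ occurs, so (1) classifies the rational homotopy types of non-Kähler surfaces. Together with the Kähler case, (2) and (5) hold for all compact complex surfaces. Unlike the Malcev Lie algebra, the invariants in (4) and (5) remain interesting when $b^1=1$. For example, Inoue surfaces of type $S^\pm$ are formal, and yet their Lie algebra $\uu$ needs cubic relations.

The bound three is optimal, since there is a non-vanishing triple product as soon as $b^1>1$. Characteristic zero is also needed. On a Hopf surface with fundamental group $\ZZ\times\ZZ/p$, where $p\geq5$ is prime, let $a\in H^1(S;\mathbb F_p)$ be the second projection. A unitriangular matrix of size $p+1$ over $\mathbb F_p$ with ones on the superdiagonal has order $p^2$, and order $p$ modulo the centre. By Dwyer's description of Massey products \cite{Dw}, the $p$-fold product $\langle a,\dots,a\rangle$ is defined and does not contain zero.

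The proof rests on the model
\[\Mm=\big((\kk\oplus V\oplus\kk\omega)\otimes\Lambda(t,\gamma)\big)\oplus E,\qquad dt=\omega,\quad d\gamma=0.\]
With constant real coefficients, the first summand is the $1$-model of \cite{Ci}, and $E$ is a negative definite space in degree two. To handle all semisimple local systems at once, we work equivariantly for the pro-reductive completion of $\pi_1(S)$, as in \cite{Ha,Pr}. We use the classification of surfaces, and two further ingredients. The first is a description of the first cohomology of irreducible local systems of any rank on minimal class VII surfaces with $b^2>0$. The second is an equivariant rigidity theorem, which recovers a full model from a $1$-model, the fundamental class and the intersection form. Weight arguments in the manner of \cite{Mo,Ci} then control the Massey products.

Several earlier results concern special cases. Minimal non-Kähler elliptic surfaces are Vaisman \cite{Be}, and the vanishing of higher operations on Vaisman manifolds, with constant real coefficients, is due to Stelzig and Wilson \cite{SW}, after the Sasakian case \cite{BFMT}. Models of almost free torus actions and Malcev Lie algebras of Seifert manifolds are computed in \cite{PS,SuW}; part (3) is a short step from these works once the classification is used. Kasuya obtained models with semisimple coefficients for solvmanifolds \cite{Ka1} and for Sasakian manifolds \cite{Ka2}, and proved quadraticity of representation varieties for the latter in dimension at least five. Our treatment of minimal elliptic and Inoue surfaces, and of the Maurer--Cartan equation, is parallel to his. The use of Poincaré duality to complete a model above the middle degree comes from \cite{KT,FeM,CN}. For flat \emph{line} bundles on class VII surfaces, see \cite{DOT,AD}.

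Finally, a recent preprint \cite{OAI} announces a proof of the global spherical shell conjecture. This would give $\pi_1(S)\cong\ZZ$ for all minimal class VII surfaces with $b^2>0$, and hence another proof of Proposition \ref{VII}. Our arguments do not depend on it.

\section{Cohomology of class VII surfaces}\label{secVII}

A surface is of \emph{class VII} if it is non-Kähler and $\kappa=-\infty$. Such a surface has $b^1=1$, no non-zero holomorphic $1$-forms, $\chi(\Oo)=0$, $K^2=-b^2$ and a negative definite intersection form. Moreover, $H^1(S;\CC)\to H^1(\Oo)$ is onto, and finite unramified covers are again of class VII (see \cite{BHPV}). Let $\gamma$ be a generator of $H^1(S;\CC)$. This section proves the following.

\begin{prop}\label{VII}
Let $S$ be a minimal surface of class VII which is not an Inoue surface. Then $H^1(S;L)=0$ for every non-trivial irreducible local system $L$, with at most one exception $N$. If $N$ exists, then it has rank one, $H^1(S;N)$ has dimension one, and multiplication by $\gamma$ is injective on $H^1(S;N)$.
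\end{prop}

We use three known results.
\begin{enumerate}[(A)]
\item A minimal class VII surface with $b^2=0$ is a Hopf surface or an Inoue surface (Bogomolov's theorem, see \cite{In,Te}). The fundamental group of a Hopf surface has a central subgroup $\ZZ$ of finite index \cite{Ko}.
\item A minimal class VII surface with $b^2>0$ that carries a divisor $D\neq0$ with $D^2=0$ is an Enoki surface \cite{En}. In particular its fundamental group is $\ZZ$.
\item Every holomorphic vector bundle of rank $r$ on a non-algebraic compact surface satisfies $2r\,c_2\geq(r-1)c_1^2$ \cite{BL}.
\end{enumerate}

Suppose that $\pi=\pi_1(S)$ has a central subgroup $\ZZ$ of finite index. Then $H^1(S;L)=H^1(\ZZ;L)^\pi$ is the space of $\pi$-invariants in the $\ZZ$-coinvariants of $L$. This is zero for $L$ irreducible and non-trivial. By (A) and (B), we may therefore assume for the rest of this section that
\begin{center}
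\emph{$S$ is minimal, $b^2>0$, and $D^2<0$ for every divisor $D\neq0$.}
\end{center}
Adjunction and minimality then give $K\cdot D\geq0$ for every effective divisor $D$. For a local system $L$, write $\Oo(L)=\Oo\otimes_\CC L$ and $\Omega^p(L)=\Omega^p\otimes_\CC L$, and let $\nabla$ be the flat connection.

\begin{lemm}\label{flat}
Let $L$ be any local system on $S$.
\begin{enumerate}
\item Every saturated subsheaf of rank one of $\Oo(L)$ is isomorphic to $\Oo(N)$ for some local system $N$ of rank one.
\item $H^0(\Omega^2(L))=0$.
\item Every meromorphic section of $\Oo(L)$ is holomorphic. If $L$ has rank one and $H^0(\Oo(L))\neq0$, then $L$ is trivial.
\end{enumerate}
\end{lemm}
\begin{proof}
By (C), a vector bundle of rank $r$ has $\ch_2=c_1^2/2-c_2\leq c_1^2/2r\leq0$. The double dual of a torsion-free sheaf $F$ on a surface is locally free, so
\[\ch_2(F)=\ch_2(F^{**})-\mathrm{length}(F^{**}/F)\leq0\]
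as well. Let $F\subset\Oo(L)$ be saturated of rank one, and hence invertible. Since $\Oo(L)$ is flat, $\ch_2(F)+\ch_2(\Oo(L)/F)=0$, and so both terms vanish. Thus $c_1(F)^2=0$, and $c_1(F)$ is torsion by definiteness. Compare the exponential sequences of $\CC$ and $\Oo$. As $H^1(S;\CC)\to H^1(\Oo)$ is onto, a line bundle with torsion Chern class comes from $H^1(S;\CC^*)$. This proves (1).

A non-zero section of $\Omega^2(L)$ is a map $K^{-1}\to\Oo(L)$, whose image has saturation $K^{-1}\otimes\Oo(D)$ with $D\geq0$. By (1), $K$ and $D$ have the same rational class. Hence $-b^2=K^2=K\cdot D\geq0$, a contradiction. This proves (2).

A non-zero meromorphic section $s$ spans a saturated subsheaf $\Oo(D)$, where $D$ is its divisor of zeros and poles. By (1) we have $D^2=0$. So $D=0$ and $s$ is holomorphic. In rank one $s$ vanishes nowhere, and $\nabla s/s$ is a holomorphic $1$-form on $S$. This form is zero, so $s$ trivializes $L$.
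\end{proof}

\begin{lemm}\label{oneform}
Assume that $H^0(\Omega^1(L_0))\neq0$ for some local system $L_0$. Then there are a local system $N$ of rank one and infinite order, and a form $0\neq\alpha\in H^0(\Omega^1(N))$, such that multiplication by $\alpha$ is an isomorphism
\[H^0(\Oo(N^{-1}\otimes L))\lra H^0(\Omega^1(L))\]
for every local system $L$.
\end{lemm}
\begin{proof}
Let $0\neq\alpha\in H^0(\Omega^1(L_0))$. The product $\alpha\wedge\alpha$ lies in $H^0(\Omega^2(L_0\otimes L_0))=0$, so the map $\alpha:T_S\to\Oo(L_0)$ has generic rank one. By Lemma \ref{flat}(1), the saturation of its image has the form $\Oo(N)$, and we view $\alpha$ as a section of $\Omega^1(N)$. If $N$ had finite order, a finite unramified cover of $S$ would carry a non-zero holomorphic $1$-form.

For any $\beta\in H^0(\Omega^1(L))$ we have $\alpha\wedge\beta=0$ by Lemma \ref{flat}(2). Hence $\beta=\alpha s$ for a unique meromorphic section $s$ of $\Oo(N^{-1}\otimes L)$, and $s$ is holomorphic by Lemma \ref{flat}(3).
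\end{proof}

\begin{lemm}\label{acyclic}
If $L$ is irreducible and non-trivial, then $H^q(\Oo(L))=0$ for all $q$.
\end{lemm}
\begin{proof}
Suppose that $0\neq s_0\in H^0(\Oo(L))$. It is not parallel, so $\nabla s_0\neq0$ and Lemma \ref{oneform} applies. Define $s_j\in H^0(\Oo(N^{-j}\otimes L))$ inductively by
\[\nabla s_j=\alpha s_{j+1}.\]
Let $m\geq1$ be the least integer with $s_0\wedge\dots\wedge s_m=0$. By Cramer's rule, $s_m=\sum_{j<m}f_js_j$, where $f_j$ is a meromorphic section of $\Oo(N^{j-m})$. Since $N$ has infinite order, Lemma \ref{flat}(3) gives $f_j=0$. So $s_m=0$, and $s_{m-1}$ is a non-zero parallel section of $N^{1-m}\otimes L$. By irreducibility $L$ has rank one. The existence of $s_0$ now contradicts Lemma \ref{flat}(3).

Thus $H^0(\Oo(L))=0$. By Serre duality and Lemma \ref{flat}(2), $H^2(\Oo(L))=0$. Riemann--Roch gives $\chi(\Oo(L))=\mathrm{rk}(L)\chi(\Oo)=0$, so $H^1(\Oo(L))=0$ too.
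\end{proof}

\begin{proof}[Proof of Proposition \ref{VII}]
If $H^*(\Oo(L))=0$, then the spectral sequence of the holomorphic de Rham complex of $L$ and Lemma \ref{flat}(2) give
\begin{equation}\label{hol}
H^1(S;L)\cong H^0(\Omega^1(L)).
\end{equation}
By Lemma \ref{acyclic} this applies to all non-trivial irreducible $L$. We may thus assume that the hypothesis of Lemma \ref{oneform} holds. For such $L$ we get $H^1(S;L)\cong H^0(\Oo(N^{-1}\otimes L))$. By Lemma \ref{acyclic} again, this is $\CC$ if $L\cong N$ and zero otherwise.

Let $0\to\CC\to U\to\CC\to0$ be the extension of local systems with class $\gamma$. Since $H^0(\Omega^1)=0$, we have $H^0(\Omega^1(U))=0$, so holomorphic sections of $\Oo(U)$ are parallel. The extension does not split, and therefore $H^0(\Oo(U))=\CC$. As $H^*(\Oo(N\otimes U))=0$, formula \eqref{hol} and Lemma \ref{oneform} give $H^1(S;N\otimes U)\cong\CC$. In the exact sequence
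\[0\to H^1(S;N)\to H^1(S;N\otimes U)\to H^1(S;N)\xrightarrow{\ \gamma\ }H^2(S;N)\]
the injection on the left is then an isomorphism, so the last map is injective.
\end{proof}

\section{Poincaré duality and models}

Let $\kk$ be a field of characteristic zero and $G$ a pro-reductive group over $\kk$. A \emph{$G$-module} is a direct sum of finite-dimensional algebraic representations. A \emph{$G$-algebra} is a non-negatively graded commutative dg-algebra $A$ in $G$-modules with $H^0(A)=\kk$. It is \emph{connected} if $A^0=\kk$. All maps are equivariant, and $\Lambda$ denotes the free graded commutative algebra.

We write $B\simeq B'$ if $B$ and $B'$ are joined by quasi-isomorphisms, and call $B$ \emph{formal} if $B\simeq H^*(B)$. Exact sequences of $G$-modules split, so the theory of minimal models holds equivariantly \cite{Pr}. In particular, if $B\simeq B'$, some connected $G$-algebra maps quasi-isomorphically to both.

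\begin{defi}
A \emph{Poincaré $G$-algebra of dimension $2m$} is a $G$-algebra $B$ with an invariant linear form $\int:H^{2m}(B)\to\kk$, such that each irreducible $G$-module has finite multiplicity in $H^*(B)$ and the pairing $(a,b)\mapsto\int ab$ on $H^*(B)$ is non-degenerate.
\end{defi}

Decomposing into isotypic components gives the following property.
\begin{enumerate}
\item[(P)] For any $G$-module $Y$, every invariant linear form on $H^i(B)\otimes Y$ can be written as $a\otimes y\mapsto\int a\,h(y)$ for a unique map $h:Y\to H^{2m-i}(B)$.
\end{enumerate}

The next result is an equivariant form of the principle used in \cite{KT,FeM,CN}. We give a full proof, since our algebras are neither simply connected nor of finite type.

\begin{theo}\label{rigid}
Let $B$ and $B'$ be Poincaré $G$-algebras of dimension $2m\geq2$. Let $f:A\to B$ and $f':A\to B'$ be morphisms from a connected $G$-algebra, and assume that:
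\begin{enumerate}[(a)]
\item $f$ and $f'$ are bijective on $H^i$ for $i<m$, and injective on $H^m$;
\item $\int\circ f=\int\circ f'$ on $H^{2m}(A)$;
\item there is an isometric isomorphism $\varphi:H^m(B)\to H^m(B')$ with $\varphi f=f'$ on $H^m(A)$.
\end{enumerate}
Then $B\simeq B'$.
\end{theo}
\begin{proof}
We enlarge $A$, keeping (b), until both maps are quasi-isomorphisms. First choose a complement $Y$ of the image of $H^m(A)$ in $H^m(B)$. Replace $A$ by $A\otimes\Lambda Y$ with $dY=0$, and send $y\in Y$ to cocycles representing $y$ and $\varphi(y)$. The new classes in degree $2m$ are sums of products of two classes of degree $m$, so (b) persists by (c). Both maps are now bijective on $H^{\leq m}$.

Assume that (b) holds and that both maps are bijective on $H^{\leq j}$, for some $j\geq m$. We achieve the same for $j+1$.

\underline{Surjectivity in degree $j+1$.} Put $l=2m-j-1$, so that $l<j$. By (P) there is an isomorphism $\psi:H^{j+1}(B)\to H^{j+1}(B')$ with
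\[\int f(a)\,y=\int f'(a)\,\psi(y)\quad\text{for all }a\in H^l(A).\]
Adjoin $Y=H^{j+1}(B)$ as closed generators, sent to representatives of $y$ and $\psi(y)$. This adds $H^l(A)\otimes Y$ to $H^{2m}(A)$, so (b) persists. Both maps are now onto $H^{j+1}$.

\underline{Injectivity in degree $j+1$.} By (b) and duality, $\psi f=f'$ on $H^{j+1}(A)$. So the two maps have the same kernel there. Let $A'=A\otimes\Lambda Y$, where $Y$ has degree $j$ and $d$ identifies $Y$ with a module of cocycles representing this kernel. Extend $f$ and $f'$ to $A'$ by choosing primitives. Since $A$ is connected and $Y\to H^{j+1}(A)$ is injective, $H^{\leq j}(A')=H^{\leq j}(A)$. We now change $f'$ on $Y$ to restore (b).

In a basis $\{y_i\}$ of $Y$, a cocycle of degree $2m$ in $A'$ is a finite sum
\[c=b+\sum_i a_iy_i+\frac12\sum_{p,i}q_{pi}\,y_py_i,\qquad b,a_i\in A,\quad q_{pi}=(-1)^mq_{ip}\in\kk,\]
where the last term occurs only if $j=m$. The coefficient of $y_i$ in $dc$ is $da_i+\sum_pq_{pi}\,dy_p$. The classes $[dy_p]\in H^{j+1}(A)$ are independent, so $q_{pi}=0$ and $da_i=0$. Put
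\[\lambda(c)=\sum_i[a_i]\otimes y_i\in H^{2m-j}(A)\otimes Y,\qquad\delta(c)=\int f(c)-\int f'(c).\]
If $\lambda(c)=0$, write $a_i=da_i'$. Then $c-d(\sum a_i'y_i)$ lies in $A$, and so $\delta(c)=0$. Hence $\delta$ factors through the image of $\lambda$, and extends to an invariant form on $H^{2m-j}(A)\otimes Y$. As $2m-j\leq j$, the map $f'$ is bijective on $H^{2m-j}$. By (P), there is a map $h$ from $Y$ to the cocycles of degree $j$ of $B'$ such that
\[\delta(c)=\sum_i\int f'(a_i)\,h(y_i)\]
for all $c$. After replacing $f'(y)$ by $f'(y)+h(y)$, condition (b) holds on $A'$.

Repeat this step countably many times and take the union. A class in the kernel dies at the next stage, so both maps become bijective on $H^{\leq j+1}$. The union over all $j$ maps quasi-isomorphically to $B$ and to $B'$.
\end{proof}

\begin{coro}\label{formal}
A Poincaré $G$-algebra $B$ is formal if it has dimension $2$, or if it has dimension $4$ and $\Lambda^2H^1(B)\to H^2(B)$ is injective.
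\end{coro}
\begin{proof}
Take $B'=H^*(B)$ and $\varphi=\mathrm{id}$. In the first case let $A=\kk$. In the second let $A=\Lambda H^1(B)$ with zero differential, mapped to $B$ by a choice of representatives.
\end{proof}

\section{A model for non-Kähler surfaces}

Let $S$ be a compact surface and $\pi=\pi_1(S,x)$. We attach to $S$ a Poincaré $G$-algebra $\Aa(S)$ of dimension $4$ in each of two settings.

In the \emph{rational setting}, $\kk=\QQ$, $G=1$ and $\Aa(S)=\Aa_{\PL}(S)$.

In the \emph{twisted setting}, $\kk=\CC$ and $G$ is the pro-reductive completion of $\pi$. Finite-dimensional $G$-modules are then the same as semisimple local systems. We let $\Aa(S)$ be the de Rham algebra with coefficients in the coordinate ring of $G$ \cite{Ha,Pr}:
\[\Aa(S)=\bigoplus_{L\text{ irreducible}}\Aa_{\dR}(S;L)\otimes L_x^*.\]
For $L$ semisimple we have $(\Aa(S)\otimes L_x)^G=\Aa_{\dR}(S;L)$, compatibly with tensor products.

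\begin{defi}
Let $R=\kk\oplus V\oplus\kk\omega$ be a $G$-algebra with zero differential and summands in degrees $0,1,2$. Assume that $G$ acts on $\omega$ by a character $\varepsilon$ with $\varepsilon^2=1$, and that the alternating form $\mu$ on $V$ defined by $uv=\mu(u,v)\omega$ is non-degenerate. Let $E$ be a $G$-module with a non-degenerate invariant symmetric form $q$. Define
\[\Mm(V,E)=\big(R\otimes\Lambda(t,\gamma)\big)\oplus E,\qquad dt=\omega,\quad d\gamma=0,\quad dE=0.\]
Here $t$ and $\gamma$ have degree one, $G$ acts on $t$ by $\varepsilon$, and $G$ fixes $\gamma$. The summand $E$ has degree two. It annihilates the elements of positive degree of $R\otimes\Lambda(t,\gamma)$, and $ee'=q(e,e')\,\omega t\gamma$.
\end{defi}

The image of $d$ is spanned by $\omega$ and $\omega\gamma$, and the cohomology of $\Mm(V,E)$ is
\begin{equation}\label{cohom}
H^1=V\oplus\kk\gamma,\quad H^2=V\gamma\oplus Vt\oplus E,\quad H^3=Vt\gamma\oplus\kk\,\omega t,\quad H^4=\kk\,\omega t\gamma.
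\end{equation}

\begin{theo}\label{model}
Let $S$ be a compact non-Kähler surface with $b^1=2k+1$ and $b^2=4k+n$.
\begin{enumerate}
\item In the rational setting, $\Aa(S)\simeq\Mm(\QQ^{2k},\QQ^n)$, with the standard symplectic form on $\QQ^{2k}$ and the form $-\mathrm{Id}$ on $\QQ^n$.
\item In the twisted setting, if $\kappa(S)\geq0$ or the minimal model of $S$ is an Inoue surface of type $S^\pm$, then $\Aa(S)\simeq\Mm(V,E)$ for some $V\neq0$ and some $E$. In all other cases $\Aa(S)$ is formal, its $H^1$ has dimension at most four, and $\Lambda^2H^1\to H^2$ is injective.
\end{enumerate}
\end{theo}

We first treat blow-ups, and then the minimal surfaces not covered in Section \ref{secVII}.

\begin{lemm}\label{blowup}
Let $S\to S_0$ be a composition of blow-ups. In either setting, if $\Aa(S_0)\simeq\Mm(V,0)$, then $\Aa(S)\simeq\Mm(V,E)$, where $E$ is the orthogonal complement of $H^2(\Aa(S_0))$ in $H^2(\Aa(S))$.
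\end{lemm}
\begin{proof}
The map $S\to S_0$ has degree one and is bijective on $\pi_1$. So pull-back preserves $\int$, is bijective on $H^{\leq1}$, and gives an orthogonal sum $H^2(\Aa(S))=H^2(\Aa(S_0))\oplus E$.

Choose a connected $G$-algebra $A$ with quasi-isomorphisms to $\Aa(S_0)$ and to $\Mm(V,0)$. After rescaling $\gamma$, the class of $\omega t\gamma$ has integral one. With this normalization $\Mm(V,E)$ is a Poincaré $G$-algebra, whose $H^2$ is the orthogonal sum $H^2(A)\oplus E$. Theorem \ref{rigid} applies to the composites $A\to\Aa(S_0)\to\Aa(S)$ and $A\to\Mm(V,0)\subset\Mm(V,E)$.
\end{proof}

\begin{lemm}\label{elliptic}
Let $S$ be a minimal non-Kähler surface with $\kappa\geq0$. In either setting, $\Aa(S)\simeq\Mm(V,0)$ for some $V$. In the twisted setting $V\neq0$.
\end{lemm}
\begin{proof}
Such a surface is elliptic. Since $b^1$ is odd, the fibration has trivial monodromy and its singular fibres are multiples of smooth ones (see \cite{Ko}, \cite[Chapter II]{FrM}, \cite[\S7]{Wa}). Translation in the fibres is thus an action of $T=(S^1)^2$ with finite stabilizers. The quotient is a closed oriented $2$-orbifold $C$. The image of $\pi_1(T)$ in $\pi$ is central, with quotient $\pi_1^{\mathrm{orb}}(C)$. The canonical bundle formula and $\kappa\geq0$ give $\chi^{\mathrm{orb}}(C)\leq0$. So $C=C'/\Phi$ for a finite group $\Phi$ acting on a Riemann surface $C'$ of positive genus.

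We claim that $\Aa(S)\simeq B\otimes\Lambda(t_1,t_2)$, where $B$ is a Poincaré $G$-algebra of dimension $2$, the $t_i$ are invariant of degree one, and $dt_i\in B$. Up to homotopy, $S$ is a principal $T$-bundle over the Borel construction $S_T$, which has the rational cohomology of $C$. In the rational setting, the claim is the Hirsch lemma with $B=\Aa_{\PL}(S_T)$.

In the twisted setting, $\pi_1(T)$ acts on an irreducible $L$ by a character. If the character is non-trivial, then $H^*(T;L)=0$, and so $H^*(S;L)=0$ by the spectral sequence of $S\to S_T$. The remaining $L$ come from $C$, and their summands form a quasi-isomorphic subalgebra of $\Aa(S)$. The torus acts on this subalgebra by parallel transport, and by averaging we may restrict to the $T$-invariant forms. These are $B\otimes\Lambda(t_1,t_2)$, where $(t_1,t_2)$ is an invariant connection form and $B$ is the algebra of basic forms. Basic forms are $\Phi$-invariant forms on $C'$, so $B$ satisfies Poincaré duality in dimension $2$. This proves the claim. Also $H^1(B)\neq0$, because the regular representation of $\Phi$ has first cohomology $H^1(C';\CC)$ on $C$.

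By Corollary \ref{formal}, $B\simeq R:=H^*(B)=\kk\oplus V\oplus\kk\omega$. Up to isomorphism, the extension by $t_1,t_2$ depends only on the classes $[dt_i]$, and forming it preserves quasi-isomorphisms. Hence $\Aa(S)\simeq R\otimes\Lambda(t_1,t_2)$ with $dt_i=c_i\omega$ and $c_i\in\kk$. If $c_1=c_2=0$, then $b^1=\dim V^G+2$ would be even. So a linear change of $t_1,t_2$ gives generators with $dt=\omega$ and $d\gamma=0$.
\end{proof}

The following lemma is an instance of the results of \cite{Ka1}; we include the argument.

\begin{lemm}\label{inoue}
Let $S$ be an Inoue surface, and consider the twisted setting. If $S$ is of type $S^\pm$, then $\Aa(S)\simeq\Mm(V,0)$ with $\dim V=2$. If $S$ is of the remaining type $S_M$, then $\Aa(S)$ is equivalent to an exterior algebra on four closed generators of degree one.
\end{lemm}
\begin{proof}
By \cite{In}, $S$ is aspherical and $\pi=\Gamma\rtimes_\phi\ZZ$. Here $\Gamma$ is a lattice in $\RR^3$ for type $S_M$, and in the Heisenberg group for type $S^\pm$. On the corresponding Lie algebra $\nn$, the automorphism $\phi$ has three distinct eigenvalues. For type $S^\pm$, its eigenvalue on the centre is $\pm1$. We may replace $S$ by the homotopy equivalent mapping torus of $\phi$ on the nilmanifold of $\Gamma$.

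If $L$ is irreducible, then $L^\Gamma$ is $0$ or $L$. In the first case, $L|_\Gamma$ is a sum of non-trivial irreducible representations by Clifford's theorem. These have no cohomology, by induction on the upper central series of $\Gamma$, so $H^*(S;L)=0$. In the second case $L$ is a character $L_\lambda$ of $\ZZ$, with $\lambda\in\CC^*$. Therefore $\Aa(S)\simeq\bigoplus_\lambda\Aa_{\dR}(S;L_\lambda)$.

An eigenvector of $\phi$ in the Chevalley--Eilenberg algebra $\Lambda\nn_\CC^*$ defines a form with values in the corresponding $L_\lambda$. Sending $\gamma$ to the angular form of the base circle, we obtain a morphism of $G$-algebras
\[\Lambda\nn^*_\CC\otimes\Lambda(\gamma)\lra\bigoplus_\lambda\Aa_{\dR}(S;L_\lambda).\]
It is a quasi-isomorphism by the Wang sequence, since $\phi$ is diagonalizable and $\Lambda\nn_\CC^*$ computes $H^*(\Gamma;\CC)$ by Nomizu's theorem. This settles type $S_M$. In the Heisenberg case $\nn_\CC^*$ has an eigenbasis $u,v,t$ with $du=dv=0$ and $dt=uv$. Take $V=\langle u,v\rangle$ and $\omega=uv$.
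\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
If $\kappa\geq0$, Lemmas \ref{elliptic} and \ref{blowup} give $\Aa(S)\simeq\Mm(V,E)$ in both settings. In the rational setting, the exceptional classes form an orthogonal basis of $E$ with squares $-1$. The dimensions of $V$ and $E$ follow from \eqref{cohom}. It remains to consider class VII.

In the rational setting $H^1=\QQ\gamma$, so $S$ is formal by Corollary \ref{formal}. Let $E=H^2(S;\QQ)$. For $e\in E$ we have $(\gamma e)\gamma=0$, and so $\gamma e=0$ by duality. Hence $H^*(S;\QQ)$ is isomorphic to the subalgebra
\[\QQ\oplus\QQ\gamma\oplus E\oplus\QQ\,\omega t\oplus\QQ\,\omega t\gamma\subset\Mm(0,E),\]
whose inclusion is a quasi-isomorphism. The form on $E$ comes from a negative definite unimodular lattice. If $n>0$, its sum with $\langle1\rangle$ is odd and indefinite, hence diagonal with entries $\pm1$. Witt cancellation gives $E\cong(\QQ^n,-\mathrm{Id})$. This proves (1).

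In the twisted setting, let $S_0$ be the minimal model of $S$. If $S_0$ is of type $S^\pm$, apply Lemmas \ref{inoue} and \ref{blowup}. Otherwise, Lemma \ref{inoue} and Proposition \ref{VII} show that $H^1(\Aa(S_0))$ has dimension at most four and that its second exterior power injects into $H^2(\Aa(S_0))$. Pull-back to $S$ is bijective on $H^1$ and injective on $H^2$, so the same holds for $S$. Corollary \ref{formal} gives formality.
\end{proof}

\section{Weights and Massey products}

Let $A$ be a $G$-algebra and $L_0,\dots,L_r$ finite-dimensional $G$-modules, with $r\geq3$. Put $A_{ij}=(A\otimes\Hom(L_j,L_i))^G$, with the products $A_{il}\otimes A_{lj}\to A_{ij}$ given by composition.

\begin{defi}
A \emph{defining system} for classes $a_i\in H^*(A_{i-1,i})$, $1\leq i\leq r$, consists of elements $x_{ij}\in A_{ij}$, for $0\leq i<j\leq r$ and $(i,j)\neq(0,r)$, such that $x_{i-1,i}$ represents $a_i$ and
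\[|x_{ij}|=1+\sum_{i<l\leq j}(|a_l|-1),\qquad dx_{ij}=\sum_{i<l<j}(-1)^{|x_{il}|}x_{il}x_{lj}.\]
Its \emph{value} is the class of the last sum for $(i,j)=(0,r)$. The \emph{Massey product} $\langle a_1,\dots,a_r\rangle$ is the set of all values.
\end{defi}

These sets are preserved by quasi-isomorphisms \cite{Ma}. They vanish if $A$ is formal, since for $d=0$ we may take $x_{ij}=0$ whenever $j-i\geq2$. Ordinary Massey products are the case $L_i=\kk$.

A \emph{weight grading} of $A$ is a grading by $G$-submodules, indexed by $\frac12\ZZ$, which is additive under products and preserved by $d$.

\begin{lemm}\label{top}
Suppose that $A$ has a weight grading and that $a_i$ has weight $p_i$. Suppose also that there is a defining system in which all components of $x_{ij}$ have weight at most $p_{i+1}+\dots+p_j$. Then $\langle a_1,\dots,a_r\rangle$ contains a class of weight $p_1+\dots+p_r$.
\end{lemm}
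\begin{proof}
The components of the $x_{ij}$ of weight exactly $p_{i+1}+\dots+p_j$ form a defining system for the same classes.
\end{proof}

A cohomology class need not be homogeneous, so we use two weight gradings on $\Mm(V,E)$. For $\nu=1,2$ they are given by
\[
\begin{array}{c|ccc|ccccc|ccc|c}
&V&\gamma&t&\omega&V\gamma&E&Vt&t\gamma&\omega\gamma&\omega t&Vt\gamma&\omega t\gamma\\\hline
w_\nu&1&\nu&2&2&1+\nu&2+\nu/2&3&2+\nu&2+\nu&4&3+\nu&4+\nu
\end{array}
\]
where the four blocks list the summands of degrees $1,2,3,4$.

\begin{prop}\label{massey}
Assume that $\Mm=\Mm(V,E)$ is a Poincaré $G$-algebra, and let $r\geq4$. Then $\langle a_1,\dots,a_r\rangle$ vanishes in each of the following cases:
\begin{enumerate}
\item all the $a_i$ have degree one;
\item all the $L_i$ are absolutely irreducible.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a defining system $\{x_{ij}\}$. For (1), use $w_1$. Then $H^1$ has weight $1$ and $\Mm^1$ has weights at most $2$, so Lemma \ref{top} applies with all $p_i=1$. It gives a value of degree $2$ and weight $r\geq4$. This value is zero, since $\Mm^2$ has weights at most $3$.

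We prove (2). If some $a_m$ is zero, replace $x_{ij}$ by zero whenever $i<m\leq j$. This is a defining system with value zero. So assume that all $a_i\neq0$. A non-zero class of degree $0$ is invertible by Schur's lemma, while consecutive classes have product zero. Hence all $|a_i|\geq1$. The values have degree $2+\sum(|a_i|-1)$, so by (1) only degrees $3$ and $4$ remain.

\underline{Values in degree $4$.} The space $H^4(\Mm_{0r})$ is zero unless $L_0\cong L_r$, and then it has dimension one. In that case, by duality, there is a cocycle $c\in\Mm_{1r}$ such that $a_1[c]$ spans it. Adding a suitable multiple of $c$ to $x_{1r}$ makes the value zero.

\underline{Values in degree $3$.} One class $a_m$ has degree two, and the others have degree one. Write
\[x_{i-1,i}=u_i+\varphi_i\gamma\quad(i\neq m),\qquad x_{m-1,m}=c\,\omega+u\gamma+vt+e.\]
Here $u_i,u,v$ have entries in $V$, $e$ has entries in $E$, and $c$ has scalar entries. Each $\varphi_i\in\Hom_G(L_i,L_{i-1})$ is zero or invertible.

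Suppose first that all $\varphi_i=0$. Use $w_2$, with $p_m=3$ and $p_i=1$ for $i\neq m$. All of $H^2$ has weight $3$, while $\Mm^1$ and $\Mm^2$ have weights at most $2$ and $4$. So Lemma \ref{top} gives a value of weight $r+2\geq6$. It is zero, since $\Mm^3$ has weights at most $5$.

Suppose now that some $\varphi_i$ is invertible. For two consecutive classes of degree one, the $V\gamma$-component of $a_ia_{i+1}=0$ reads $u_i\varphi_{i+1}=\varphi_iu_{i+1}$. Both classes are non-zero, so if one of $\varphi_i,\varphi_{i+1}$ is invertible, then so is the other. It follows that $\varphi_l$ is invertible for some neighbour $l=m\pm1$ of $m$. The $Vt\gamma$-component of the product of $a_m$ with this neighbour is $\pm v\varphi_l\,t\gamma$ or $\pm\varphi_lv\,t\gamma$. Hence $v=0$.

In the defining equations and in the value, $x_{m-1,m}$ is only multiplied by elements of degree one, and these annihilate $E$. So the term $e$ can be removed from, or added to, any defining system without changing its value. We may therefore assume that $e=0$. Now use $w_1$, with $p_m=2$ and $p_i=1$ for $i\neq m$. Since $\Mm^1$ and $\Mm^2$ have weights at most $2$ and $3$, Lemma \ref{top} gives a value of weight $r+1\geq5$. It is zero, since $\Mm^3$ has weights at most $4$.
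\end{proof}

\begin{rema}
On $\Mm(V,E)$, the difference between $w_1$ and the degree lies in $[0,1]$. Under an equivariant, weight-preserving homotopy transfer, the operation $m_r$ raises this difference by $r-2$. So in both settings $\Aa(S)$ has a minimal $C_\infty$-model with $m_r=0$ for all $r\geq4$. For Vaisman manifolds and constant real coefficients, this is proved in \cite{SW}.
\end{rema}

\section{Completions of the fundamental group}

In the rational setting, let $\uu$ be the Malcev Lie algebra of $\pi$. In the twisted setting, the pro-algebraic completion of $\pi$ has a Levi decomposition $\exp(\uu)\rtimes G$, which defines $\uu$. In both cases $\uu$ is an inverse limit of finite-dimensional nilpotent Lie algebras in $G$-modules.

We use the theorem of Sullivan \cite{Su} and its relative version \cite{Ha,Pr}: the continuous Chevalley--Eilenberg algebra $C(\uu)$ is the equivariant $1$-minimal model of $\Aa(S)$. In particular, it maps to any $G$-algebra equivalent to $\Aa(S)$, bijectively on $H^1$ and injectively on $H^2$.

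Below, $V^*$ carries its pro-finite-dimensional topology, ideals are closed, and $\mu\in(\Lambda^2V)^*$ is regarded as a quadratic element of $\Lie(V^*)$.

\begin{prop}\label{lie}
If $\Aa(S)\simeq\Mm(V,E)$, then $\uu$ is equivariantly isomorphic to the Lie algebra \eqref{pres}, where $G$ fixes $Z$.
\end{prop}
\begin{proof}
Write $\Mm=\Mm(V,E)$ and fix a map $C(\uu)\to\Mm$ as above. Let $\nn$ be a finite-dimensional nilpotent Lie algebra in $G$-modules. We claim that composition gives a bijection
\[\Hom_G(\uu,\nn)=\Hom_G(C(\nn),C(\uu))\lra\Hom_G(C(\nn),\Mm).\]
Indeed, $C(\nn)$ is built by successively adjoining modules $Y$ in degree one. For a connected target $A$, the obstruction to extending a map over $Y$ lies in $\Hom_G(Y,H^2(A))$. If it vanishes, the extensions form a torsor under $\Hom_G(Y,H^1(A))$. The claim follows by induction.

The set on the right consists of the invariant solutions of $dx+\frac12[x,x]=0$ in $\Mm^1\otimes\nn$. Write
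\[x=\xi+\gamma\otimes z+t\otimes w,\qquad\xi\in(V\otimes\nn)^G.\]
View $\xi$ as a continuous map $V^*\to\nn$, and extend it to $\Lie(V^*)$. The components of the equation along $\omega$, $V\gamma$, $Vt$ and $t\gamma$ are
\[w=-\xi(\mu),\qquad[\xi(V^*),z]=0,\qquad[\xi(V^*),w]=0,\qquad[w,z]=0.\]
The first determines $w$, and the last follows from the first two. So the solutions correspond, naturally in $\nn$, to the equivariant morphisms from \eqref{pres} to $\nn$. The Yoneda lemma completes the proof.
\end{proof}

\begin{prop}\label{cone}
In the twisted setting, assume that $\uu$ has an equivariant presentation with generators $H^1(\Aa(S))^*$ and homogeneous relations of degrees two and three. Let $\rho:\pi\to\HH$ have reductive Zariski closure, and let $\hh$ be the Lie algebra of $\HH$. Then the germ of $\Hom(\pi,\HH)$ at $\rho$ is isomorphic to the germ at the origin of $Q\times\hh/\hh^\pi$, where $Q\subset H^1(S;\hh)$ is defined by homogeneous equations of degrees two and three.
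\end{prop}
\begin{proof}
The representation $\rho$ factors through $G$. Let $\mathfrak p$ be a linear complement of $\hh^G=\hh^\pi$ in $\hh$. For a local Artinian $\CC$-algebra $\CC\oplus\mm$, the group
\[\HH(\CC\oplus\mm)=\exp(\hh\otimes\mm)\rtimes\HH(\CC)\]
is a complex linear algebraic group. Lifts of $\rho$ to it are therefore the same as algebraic lifts defined on $\exp(\uu)\rtimes G$.

Since $G$ is pro-reductive, the restriction of a lift to $G$ is conjugate to $\rho$ by an element of $\exp(\hh\otimes\mm)$. This element is unique modulo $\exp(\hh^G\otimes\mm)$, and each coset has a unique representative in $\exp(\mathfrak p\otimes\mm)$. A lift that equals $\rho$ on $G$ is the same as an equivariant morphism $\uu\to\hh\otimes\mm$. So the set of lifts is
\[(\mathfrak p\otimes\mm)\times\Hom_G(\uu,\hh\otimes\mm),\]
naturally in $\mm$. A morphism $\uu\to\hh\otimes\mm$ is given by its restriction to the generators, which is an element of
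\[(H^1(\Aa(S))\otimes\hh)^G\otimes\mm=H^1(S;\hh)\otimes\mm.\]
The relations impose homogeneous equations of degrees two and three on this element, with complex coefficients independent of $\mm$. Let $Q$ be the scheme they define. The two germs have the same points over all local Artinian algebras, so their completed local rings are isomorphic. Analytic germs with this property are isomorphic \cite{Ar}.
\end{proof}

\section{Main Theorem}

\begin{proof}[Proof of the Main Theorem]
(1) By Theorem \ref{model}(1), $n\geq0$ and the rational homotopy type of $S$ depends only on $(k,n)$. Take a line bundle of degree one on a curve of genus $k$, remove the zero section, and divide by multiplication by $2$. The result is a compact complex surface diffeomorphic to $P_k\times S^1$. It has $b^1=2k+1$ and $b^2=4k$. Its blow-up at $n$ points is a non-Kähler surface with invariants $(k,n)$, and so has the rational homotopy type of $S$.

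If $k=0$, then $S$ is formal by Corollary \ref{formal}. If $k>0$, choose $u,v\in V$ with $uv=\omega$. The product $\langle u,u,v\rangle$ is defined, and each of its values lies in $ut+V\gamma$. By \eqref{cohom} it does not contain zero, so $S$ is not formal.

(2) For constant coefficients, extend scalars in Theorem \ref{model}(1) and apply Proposition \ref{massey}(2) with $G=1$ and $L_i=\kk$. For local coefficients, Theorem \ref{model}(2) shows that either $\Aa(S)$ is formal or Proposition \ref{massey} applies.

(3) This is Proposition \ref{lie} for the model of Theorem \ref{model}(1), written in a symplectic basis.

(4) In the first case of Theorem \ref{model}(2), apply Proposition \ref{lie}. In the second, a choice of representatives gives a map $\Lambda H^1(\Aa(S))\to\Aa(S)$ that is bijective on $H^1$ and injective on $H^2$. It is therefore the $1$-minimal model, and $\uu$ is the abelian Lie algebra $H^1(\Aa(S))^*$, of dimension at most four.

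(5) Both presentations in (4) are equivariant, with generators $H^1(\Aa(S))^*$ and homogeneous relations of degrees two and three. So Proposition \ref{cone} applies.
\end{proof}

\end{document}
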